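# Kicked Rotors, Positive Entropy and the Bohm Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bohm trajectories of two uncoupled kicked rotors at antiresonance are proved to have positive Kolmogorov–Sinai entropy, for smooth states arbitrarily close to the ground state. No measurement, environment or node is required. A single rotor never behaves in this way.

## I. Introduction

In Bohm's theory [1] a system has a configuration $x$ as well as a wave function. With $\hbar$ and the masses set to one, they evolve according to

$$
i\partial_t\Psi=-\tfrac12\Delta\Psi+V\Psi,\qquad \dot x=v=\operatorname{Im}\frac{\nabla\Psi}{\Psi}. \tag{1}
$$

The flow $\Phi_t$ of $v$ transports the Born measure $|\Psi|^2dx$. Almost every trajectory avoids the nodes of $\Psi$ and exists for all time [2]. For smooth states on a torus this follows because the mean variation of $\log|\Psi|^2$ along trajectories is at most $2\iint(|\Psi||\partial_t\Psi|+|\nabla\Psi|^2)\,dx\,dt$. Lyapunov exponents and Kolmogorov–Sinai entropy can therefore be used as in classical mechanics [3].

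Malik and Dewdney [4] computed Bohm trajectories of the kicked rotor and found no divergence. They concluded that isolated systems do not diverge, and proposed interaction with an apparatus or an environment as a source of chaos. Goldstein [5] later proved the absence of chaos for finite superpositions on the line.

With two degrees of freedom there is extensive numerical evidence of chaos [6], including for entangled systems that do not interact [7]. The analytical work explains it by homoclinic tangles and scattering near moving nodes [8]. A horseshoe, however, has measure zero, so it does not show that a trajectory drawn from the Born distribution has any chance of being chaotic. Exactly solvable examples obtain their hyperbolicity from a sequence of measurements [9], or from kicks that apply a cat map to the configuration [10]. We know of no proof of positive entropy for an unmeasured system with a standard Hamiltonian of the form (1).

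In this paper we give such a proof for two copies of the rotor of [4]. Our indicator of chaos is a positive Lyapunov exponent on a set of positive Born measure. The main step shows that any small area-preserving change of the Bohm motion near a suitable periodic orbit can be produced exactly by changing only the phase of the initial state. We then insert a chaotic map supplied by Berger and Turaev [11].

The exact realization uses the Nash–Moser theorem [12]. Liu, Liu, Ures and Zhang [13] combined these two tools for geodesic flows, where the metric is varied. Here the Hamiltonian is fixed, and the new work lies in controlling the trajectories through the initial state alone.

## II. The kicked rotor

We take two rotors with angles $x=(x_1,x_2)\in\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ and no coupling:

$$
H=-\tfrac12\Delta-W(x)\sum_{n}\delta(t-n\tau),\qquad W=k_1\cos x_1+k_2\cos x_2 . \tag{2}
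$$

A free flight multiplies the $n$th Fourier coefficient by $e^{-i\tau|n|^2/2}$. A kick multiplies $\Psi$ by $e^{iW}$ and leaves $x$ unchanged. Initial states are smooth, normalized, and specified just after the kick at $t=0$. Smallness and closeness refer to the $C^\infty$ topology.

Except in Sec. III, we assume that

$$
\tau\text{ is an odd multiple of }2\pi,\qquad (k_1,k_2)\ne(0,0). \tag{3}
$$

This is quantum antiresonance [14]. A flight translates the wave function by $\boldsymbol\pi=(\pi,\pi)$, and $W(x+\boldsymbol\pi)=-W(x)$. Hence every wave function has period $2\tau$. Immediately before and after the $j$th kick it equals $\Psi(x+j\boldsymbol\pi)$ times a phase factor independent of $\Psi$.

We call a state *chaotic* if, for some $p\ge1$, the map $\Phi_{2p\tau}$ has an invariant closed disc whose trajectories avoid the nodes, and has positive entropy there for the Born measure. By Pesin's formula [15], the Lyapunov exponent is then positive on a set of positive Born measure.

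Put

$$
c(x)=k_1\cos x_1-k_2\cos x_2 .
$$

A point $z$ is an *admissible periodic point*, of period $p$, if its trajectory avoids the nodes and

$$
\Phi_{2p\tau}(z)=z,\qquad c(z)\neq0,\qquad \Phi_{j\tau}(z)\ne z+j\boldsymbol\pi\quad(0<j<2p). \tag{4}
$$

It is *non-hyperbolic* if $|\operatorname{tr}D\Phi_{2p\tau}(z)|\le2$, and *elliptic* if the inequality is strict.

**Theorem 1.** *Assume (3). Let $\Psi_*$ be the ground state, or more generally a state which either satisfies*

$$
\Psi_*(x+\boldsymbol\pi)=\overline{\Psi_*(x)} \tag{5}
$$

*or has a non-hyperbolic admissible periodic point.*

*(a) There are arbitrarily small real smooth functions $\sigma$, supported in an arbitrarily small square, for which $e^{i\sigma}\Psi_*$ is chaotic.*

*(b) Chaotic states are dense in an open set of states whose closure contains every such $\Psi_*$.*

*(c) If $\Psi_*$ is the ground state and $|k_1|,|k_2|<\ln2$, the states in (a) can be chosen to have no node at any time.*

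The theorem rests on the following flexibility property. Write $\mu=|\Psi_*|^2dx$, and let $F_\sigma$ be the map $\Phi_{2p\tau}$ for the state $e^{i\sigma}\Psi_*$. Every $F_\sigma$ preserves the same measure $\mu$.

**Theorem 2.** *Assume (3). Let $z$ be an admissible point of period $p$ for any state $\Psi_*$, and let $B$ be a neighbourhood of $z$. Let $D$ be a smooth closed disc in a sufficiently small neighbourhood of $z$. For every $\mu$-preserving embedding $f:D\to\mathbb T^2$ close enough to $F_0|_D$, there are a real $\sigma\in C_c^\infty(B)$ and a $\mu$-preserving diffeomorphism $g$ supported in $B$ such that*

$$
F_\sigma\circ g=g\circ f\quad\text{on }D. \tag{6}
$$

*Moreover, $\sigma\to0$ and $g\to\mathrm{id}$ as $f\to F_0|_D$.*

## III. The single rotor and the Bohm theory

We first show that two rotors are needed. The argument is elementary and completes a remark of Goldstein [5]. Take one rotor with arbitrary $k$ and $\tau$, and let $\psi_n$ and $\theta_n$ be its state and lifted angle after $n$ kicks.

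Transport of the Born measure gives

$$
J_n:=\frac{\partial\theta_n}{\partial\theta_0}=\frac{|\psi_0(\theta_0)|^2}{|\psi_n(\theta_n)|^2}.
$$

Trajectories do not cross, so $\int J_n\,d\theta_0\le2\pi$. By Markov's inequality and the Borel–Cantelli lemma, almost surely $J_n\le n\log^2n$ for all large $n$.

In the other direction, $\|\psi_n'\|_{L^2}\le\|\psi_0'\|_{L^2}+n|k|$ and $|\psi_n|^2\le(2\pi)^{-1}+2\|\psi_n'\|_{L^2}$. Thus, almost surely and for all large $n$,

$$
\frac{C(\theta_0)}{n}\le J_n\le n\log^2 n,\qquad C(\theta_0)>0. \tag{7}
$$

The Lyapunov exponent vanishes almost everywhere, in agreement with the computations of [4]. For a product state of two rotors the guidance equations separate, so the same conclusion holds. Every chaotic state in Theorem 1 is therefore entangled.

## IV. The free rotors and the Bohm theory

We now study how the motion between kicks responds to a change of state. A short-wave ripple shakes the trajectories rapidly. We shall show that its net effect is concentrated at the two ends of each flight.

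### Setting

Fix $\Psi_*$, $z$ and $p$ as in Theorem 2, and put $T=2p\tau$. Let $B_R$ be the open square of half-side $R$ centred at $z$. Choose $R$ so small that:

- $\overline{B}_{5R}\subset B$ lies in a Darboux chart for $\mu$, and $c\neq0$ on it;
- trajectories from $\overline B_{5R}$ avoid the nodes up to time $T$;
- $\Phi_{j\tau}(\overline B_{5R})$ is disjoint from $\overline B_{5R}+j\boldsymbol\pi$ for $0<j<2p$.

Choose a disc $B'$ about $z$ with $\overline{B'}\cup F_0(\overline{B'})\subset B_{R/2}$. These properties persist for $\Psi=e^{i\sigma}\Psi_*$ when $\sigma$ lies in a small neighbourhood $\mathcal U$ of zero.

After shrinking $\mathcal U$, all these trajectories lie in a fixed compact subset of an open space-time set $\mathcal O$ on which $|\Psi|^2>r_0>0$. Take a smooth positive function $\kappa$ with $\kappa(r)=r$ for $r\ge r_0$. Define on the whole torus

$$
\rho=\kappa(|\Psi|^2),\qquad v=\rho^{-1}\operatorname{Im}(\bar\Psi\nabla\Psi),\qquad A=Dv .
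$$

In $\mathcal O$ these are the true density, velocity and velocity gradient, and $A$ is symmetric there. At $t=0$ and $t=T$ the density is the same and does not depend on $\sigma$.

With $\nabla^\perp=(-\partial_2,\partial_1)$ and $\operatorname{curl}u=\partial_1u_2-\partial_2u_1$, set

$$
\operatorname{div}_\rho u=\rho^{-1}\operatorname{div}(\rho u),\quad Z=\rho^{-1}\nabla^\perp,\quad L=\operatorname{div}_\rho\nabla,\quad L'=\operatorname{curl}Z .
$$

Thus $Zh$ is the Hamiltonian vector field of $h$ for the area form $\rho\,dx$.

### Estimates

Write $\|\cdot\|_m$ for the $H^m$ norm. A family of linear operators $P$ depending on $\sigma$ has *order* $n$ if, for a fixed lowest index $m_0$ and all integers $m\ge m_0$,

$$
\|Pu\|_{m-n}\le C_m\big(\|u\|_m+\|\sigma\|_{m+d}\|u\|_{m_0}\big), \tag{8}
$$

with $d$ independent of $m$. We allow $m_0<0$. Orders add under composition. Only finitely many operators and lowest indices will occur, so one $d$ and one $\mathcal U$, bounded in a sufficiently high norm, serve for all.

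All estimates are uniform in $t\in[0,T]$. Time is treated as a parameter, and only finitely many time derivatives are taken.

The kicked Schrödinger evolution is bounded on every $H^m$. Gronwall's inequality and interpolation give $\|\Phi_t^{\pm1}\|_{C^m}\le C_m(1+\|\sigma\|_{m+d})$. Hence pull-back by $\Phi_t$ has order zero, with $m_0=0$. The same estimates for the variational equations show that $\sigma\mapsto\Phi_t$ is smooth tame in the sense of [12].

Call a *coefficient* any smooth function of $x$, $t$ and finitely many spatial derivatives of $\Psi$ and $\bar\Psi$. Its time derivative is again a coefficient. We use finite sums of products of three kinds of operator:

- multiplication by a coefficient, of weight $0$;
- $\partial_1$ and $\partial_2$, of weight $1$;
- $\Lambda=(1-\Delta)^{-1}$, of weight $-2$.

Such a sum has *weight* $n$ if each product has total weight at most $n$. By Moser's product and composition inequalities, it then has order $n$.

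For a coefficient $q$ we have $[\partial_j,q]=\partial_jq$ and $[\Lambda,q]=\Lambda[\Delta,q]\Lambda$. The commutator of scalar operators of weights $n$ and $n'$ therefore has weight $n+n'-1$. Repeated commutation gives *pseudolocality*: if the cutoffs $\zeta,\zeta'$ have disjoint supports, then $\zeta P\zeta'$ has arbitrarily low weight.

Both $L$ and $\rho L'$ equal $\Delta$ plus a first-order operator. Truncated Neumann series, starting from $-\Lambda$, give operators $E,E'$ of weight $-2$ that invert $L,L'$ on both sides up to weight $-N$.

We write $\simeq$ for equality in $\mathcal O$ up to an operator whose weight, after multiplication by any cutoff supported in $\mathcal O$, is at most $-N$ plus an absolute constant. By pseudolocality, the operators above may be applied to both sides of such a relation. We fix $N$ so large that all these errors have weight at most $-5$.

For vector fields,

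$$
\mathrm{Id}\simeq\nabla E\operatorname{div}_\rho+ZE'\operatorname{curl}. \tag{9}
$$

Indeed, the difference of the two sides is annihilated, up to $\simeq$, by both $\operatorname{div}_\rho$ and $\operatorname{curl}$. The operator $\nabla\operatorname{div}_\rho+\nabla^\perp\operatorname{curl}$ is $\Delta$ plus a first-order operator, so it too has an approximate inverse. This proves (9).

### The response during a flight

Let $\phi(t)$ be a variation of $\Psi(t)$. It solves the same Schrödinger equation. Write $\bar\Psi\phi/\rho=a+is$ with $a,s$ real, so that $a+is=\phi/\Psi$ in $\mathcal O$.

Put $D_t=\partial_t+v\cdot\nabla$. Substituting $\phi=(a+is)\Psi$ in the free equation gives, in $\mathcal O$,

$$
D_ta=-\tfrac12Ls,\qquad D_ts=\tfrac12La,\qquad \delta v=\nabla s . \tag{10}
$$

For a time-dependent vector field $\xi$, define $\mathcal L\xi=D_t\xi-A\xi$. Then

$$
\frac{d}{dt}\Phi_t^*\xi=\Phi_t^*\mathcal L\xi,\qquad \Phi_t^*\xi:=(D\Phi_t)^{-1}\,\xi\circ\Phi_t . \tag{11}
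$$

**Lemma 1.** *During each flight, in $\mathcal O$,*

$$
\delta v=\mathcal L(\xi+\xi')+\xi'',\qquad
\xi=-2\nabla Ea-8ZE'\operatorname{curl}(A\nabla E^2s), \tag{12}
$$

*where $\xi'$ and $\xi''$, multiplied by any cutoff supported in $\mathcal O$, are obtained from $\phi(t)$ by operators of weight $-5$.*

*Proof.* Since $A$ is symmetric and $\rho\,dx$ is transported by the flow, we have in $\mathcal O$

$$
\mathcal L\nabla u=\nabla D_tu-2A\nabla u,\qquad \operatorname{div}_\rho\mathcal L=D_t\operatorname{div}_\rho .
$$

Consider the field $Y_0=\delta v+2\mathcal L\nabla Ea$. By (10),

$$
\operatorname{div}_\rho Y_0\simeq Ls+2D_ta=0,\qquad \operatorname{curl}Y_0=-4\operatorname{curl}(A\nabla Ea).
$$

So (9) gives

$$
\delta v\simeq-2\mathcal L\nabla Ea-4Ma,\qquad M=ZE'\operatorname{curl}A\nabla E ,
$$

and $M$ has weight $-1$.

If $P$ maps functions to vector fields, then

$$
\mathcal L(Pu)=PD_tu+P^\sharp u,\qquad P^\sharp=\partial_tP+[v\cdot\nabla,P]-AP .
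$$

The operator $P^\sharp$ has the same weight as $P$. By (10), $a\simeq2ED_ts$ and $s\simeq-2ED_ta$. Set $M_1=(ME)^\sharp$ and $M_2=(M_1E)^\sharp$, of weights $-3$ and $-5$. Then

$$
Ma\simeq2\mathcal L(MEs)-2M_1s,\qquad M_1s\simeq-2\mathcal L(M_1Ea)+2M_2a .
$$

Combining these relations,

$$
\delta v\simeq\mathcal L\big(-2\nabla Ea-8MEs-16M_1Ea\big)+16M_2a .
$$

This is (12). ∎

## V. The kicked rotors and the Bohm theory

### The response to a kick

A kick leaves $\rho$, $a$ and $s$ unchanged, but adds $\operatorname{Hess}W$ to $A$. The end terms of Lemma 1 therefore fail to cancel across a kick. Their mismatch gives us control of the trajectories.

From now on $Z,L,L',E,E'$ are taken at $t=0$, where they do not depend on $\sigma$. For a variation $\delta\sigma=s_0$, put

$$
X[s_0]=(DF_\sigma)^{-1}\delta F_\sigma=\int_0^T\Phi_t^*\,\delta v\,dt .
$$

Let $D_r$ be the closed disc of radius $r$ about $z$ in the Darboux chart.

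**Lemma 2.** *There are $r>0$ and a smooth tame family of linear maps $y\mapsto(s_0,\eta)$, parametrized by $\sigma\in\mathcal U$ and defined for real $y\in C^\infty(\mathbb T^2)$, such that $\operatorname{supp}s_0\subset B_{4R}$, $\operatorname{supp}\eta\subset B_R$, and*

$$
X[s_0]+Z\eta-F_\sigma^*Z\eta=Zy\quad\text{on }D_{3r}. \tag{13}
$$

*Proof. Step 1: the end terms.* Let $s_0$ be supported in $B_{4R}$, so that $\phi(0^+)=is_0\Psi$. Integrate (12) over the $2p$ flights using (11).

At an intermediate kick, $\phi(j\tau^\pm)$ is supported in $B_{4R}+j\boldsymbol\pi$. This set is separated from $\Phi_{j\tau}(\overline{B'})$. By pseudolocality, the corresponding end terms have order $-5$ on $B'$. Hence, on $B'$,

$$
X[s_0]=F_\sigma^*\xi(T^-)-\xi(0^+)+Y_1,
$$

where $Y_1$ has order $-5$ in $s_0$.

At both remaining ends, $a=0$ and $s=s_0$. On $B_{5R}$ we have $A(0^+)=A(T^-)+\operatorname{Hess}W$. Fix a cutoff $\zeta$ supported in $B_R$ and equal to one on $B_{R/2}$, and define

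$$
\eta=-8\zeta\,E'\operatorname{curl}\big(A(T^-)\nabla E^2s_0\big).
$$

Then $\xi(T^-)=Z\eta$ on both $B'$ and $F_\sigma(B')$. The form of $W$ gives the exact identity

$$
\operatorname{curl}(\operatorname{Hess}W\,\nabla u)=(\partial_2^2W-\partial_1^2W)\,\partial_1\partial_2u=c\,\partial_1\partial_2u .
$$

Consequently, on $B'$,

$$
X[s_0]+Z\eta-F_\sigma^*Z\eta=8ZE'\big(c\,\partial_1\partial_2E^2s_0\big)+Y_2, \tag{14}
$$

where $Y_2$ has order $-5$ in $s_0$.

*Step 2: inverting the leading term.* Let $\omega$ be smooth, equal to one on $[-2R,2R]$, and supported in $(-3R,3R)$. Let $Q$ be convolution with

$$
\omega(x_1)\,\omega(x_2)\,\mathbf 1_{\{x_1>0,\;x_2>0\}} .
$$

If $u$ is supported in $B_R$, then $Qu$ is supported in $B_{4R}$ and $\partial_1\partial_2Qu=u$ on $B_R$. The Fourier multiplier of $Q$ is bounded by $C(1+|n_1|)^{-1}(1+|n_2|)^{-1}$, so $Q$ has order $-1$.

Given $h\in C^\infty(\mathbb T^2)$, choose

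$$
b=\tfrac18Q\big(c^{-1}L'(\zeta h)\big),\qquad s_0=L^2b . \tag{15}
$$

The map $h\mapsto s_0$ has order $2-1+4=5$. We have $E^2s_0\simeq b$, and $8c\,\partial_1\partial_2b=L'(\zeta h)$ on $B_R$. By pseudolocality, (14) becomes

$$
X[s_0]+Z\eta-F_\sigma^*Z\eta=Zh+Y\quad\text{on }B', \tag{16}
$$

where $Y$ has order zero in $h$.

Every $F_\sigma$ preserves $\mu$. All terms in (16) other than $Y$ are therefore divergence-free for $\mu$, and so is $Y$. On the disc $B'$ we may write $Y=Z(Kh)$, where $Kh$ has mean zero. Poincaré's inequality gives, for all $m\ge0$,

$$
\|Kh\|_{H^{m+1}(B')}\le C_m\big(\|h\|_m+\|\sigma\|_{m+d}\|h\|_0\big). \tag{17}
$$

Thus $K$ gains one derivative. By (16), it is also a smooth tame family.

*Step 3: removing the remainder.* Take $D_{4r}\subset B'$ and a cutoff $0\le\chi\le1$ supported in $D_{4r}$ and equal to one on $D_{3r}$. Hölder's inequality, the embedding $H^1\subset L^4$ and (17) give

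$$
\|\chi Kh\|_0\le Cr^{1/2}\|Kh\|_{L^4(B')}\le C'r^{1/2}\|h\|_0 .
$$

The constant $C'$ is independent of $r$ and of $\sigma\in\mathcal U$. Fix $r$ with $C'r^{1/2}\le\frac12$. The equation

$$
h+\chi Kh=y
$$

then has a unique solution in $L^2$, with $\|h\|_0\le2\|y\|_0$. Induction on $m$ using (17) shows that $h$ is smooth and

$$
\|h\|_m\le C_m\big(\|y\|_m+\|\sigma\|_{m+d}\|y\|_0\big).
$$

The resolvent identity gives continuous dependence on $\sigma$. A continuous tame inverse of a smooth tame linear family is smooth tame [12, Theorem II.3.1.1]. Finally, $h+Kh=y$ on $D_{3r}$, so (16) gives (13). ∎

### Prescribing the motion

We use the Nash–Moser theorem in the following form [12, Theorem III.1.1.3]. Suppose a smooth tame map between tame Fréchet spaces has a derivative with a smooth tame family of right inverses on an open set. Then the map has a smooth local right inverse through each point of that set.

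*Proof of Theorem 2.* Work in the Darboux chart, where $Z=\nabla^\perp$. For a small function $\gamma$, put

$$
P^\pm_\gamma=\mathrm{id}\pm\tfrac12\nabla^\perp\gamma,\qquad G_\gamma=P^+_\gamma\circ(P^-_\gamma)^{-1}.
$$

This is the midpoint generating function construction. The map $G_\gamma$ preserves area. Every area-preserving map near the identity on a disc has this form, with $\gamma$ unique up to a constant. Differentiating $G_\gamma\circ P_\gamma^-=P_\gamma^+$ gives

$$
\delta G_\gamma\circ G_\gamma^{-1}=Z\big(\delta\gamma\circ(P^+_\gamma)^{-1}\big),\qquad
(DG_\gamma)^{-1}\delta G_\gamma=Z\big(\delta\gamma\circ(P^-_\gamma)^{-1}\big). \tag{18}
$$

Fix a cutoff $\zeta_0$ supported in $B_{5R}$ and equal to one on $B_{4R}$. The unknowns are small real functions $\tilde\sigma,\tilde\gamma\in C^\infty(\mathbb T^2)$. Set

$$
\sigma=\zeta_0\tilde\sigma,\qquad\gamma=\zeta_0\tilde\gamma,\qquad g=G_\gamma,\qquad \hat f=g^{-1}\circ F_\sigma\circ g .
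$$

The map $F_0^{-1}\circ\hat f$ preserves area and is close to the identity on $B'$. Let $\Gamma$ be its generating function, which is defined on $D_{3r}$. Define

$$
\mathcal F(\tilde\sigma,\tilde\gamma)=\Gamma|_{D_r}\in C^\infty(D_r)/\mathbb R .
$$

Composition and inversion of diffeomorphisms are smooth tame operations [12, Part II]. So $\mathcal F$ is smooth tame, and $\mathcal F(0,0)=0$.

If $\delta\sigma=s_0$ and $\delta g\circ g^{-1}=Z\eta$, the chain rule gives

$$
(D\hat f)^{-1}\delta\hat f=g^*\big(X[s_0]+Z\eta-F_\sigma^*Z\eta\big). \tag{19}
$$

Given a desired variation $\dot\Gamma$, take its representative of mean zero. Extend it by a fixed tame linear extension operator to a function supported in $D_{2r}$. Apply Lemma 2 to

$$
y=\dot\Gamma\circ(P^-_\Gamma)^{-1}\circ g^{-1},
$$

extended by zero, and take $\delta\tilde\sigma=s_0$ and $\delta\tilde\gamma=\eta\circ P^+_\gamma$. Both variations are supported where $\zeta_0=1$.

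For small unknowns, $g(P^-_\Gamma(D_r))\subset D_{3r}$. Equations (13), (18) and (19) then show that $\delta\Gamma=\dot\Gamma$ on $D_r$, up to a constant. This is a smooth tame family of right inverses of $D\mathcal F$. Hence every small $\Gamma$ is attained, by unknowns that tend to zero with $\Gamma$.

Now let $D\subset D_{r/2}$ and let $f$ be as in the theorem. The generating function of $F_0^{-1}\circ f$ is defined on the image of $D$ under the near-identity map $\frac12(\mathrm{id}+F_0^{-1}\circ f)$. Extend that map to a near-identity diffeomorphism. Then pull the generating function back to $D$, extend it, and push it forward. This gives a small function on $D_r$. Realizing it by $\mathcal F$ yields $\hat f=f$ on $D$, which is (6). ∎

### Chaotic trajectories

The last ingredient is the theorem of Berger and Turaev [11, Theorem A], which we need for the closed disc. It states that a smooth area-preserving diffeomorphism with a non-hyperbolic periodic point is a $C^\infty$ limit of smooth area-preserving diffeomorphisms with positive metric entropy.

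*Proof of Theorem 1.* We first reduce (5) to the other hypothesis. Under (5), $\overline{\Psi_*(x,\tau-t)}$ solves the free equation with the same initial data as $\Psi_*(x,t)$. The two functions coincide, so $v(x,\tau-t)=-v(x,t)$. Each trajectory that avoids the nodes retraces its path, and $\Phi_\tau$ is the identity on such points.

The state after the kick is $e^{iW}\overline{\Psi_*}$, which again satisfies (5). Hence $\Phi_\tau=\Phi_{2\tau}=\mathrm{id}$ on an open set of full Born measure. The zero set of $c$ has measure zero. Almost every point is therefore a non-hyperbolic admissible point of period one.

Now let $z$ be any non-hyperbolic admissible point of period $p$. Take $B$ to be an arbitrarily small square about $z$, and fix a small disc $D$ about $z$. Composing $F_0$ with a linear area-preserving map near the identity makes $z$ elliptic, with irrational rotation number.

For any $m$, the Birkhoff normal form gives local area-preserving coordinates in which this map agrees to order $m+2$ with a map preserving all circles about $z$. Cut off the generating function of the discrepancy inside a disc of radius $\epsilon$. This changes the map by $O(\epsilon)$ in $C^m$. We obtain an area-preserving map $f_1$, as close as we wish to $F_0|_D$, with an elliptic fixed point surrounded by arbitrarily small smooth invariant discs.

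Theorem 2 realizes $f_1$ by a state $\Psi_1=e^{i\sigma_1}\Psi_*$ with $\sigma_1$ small. The corresponding periodic point is elliptic. It is also admissible, because the inequalities in (4) are open conditions.

Apply Theorem 2 again, now to $\Psi_1$ and one of its sufficiently small invariant discs $D'$. By the Berger–Turaev theorem, we may choose the target $f$ to be a diffeomorphism of $D'$ with positive entropy. The resulting Bohm map preserves $g(D')$ and is conjugate there to $f$ by a smooth $\mu$-preserving map. The trajectories from $g(D')$ avoid the nodes up to time $T$, and hence forever by periodicity. This proves (a).

For (b), consider the states that have an elliptic admissible periodic point. They form an open set, by the implicit function theorem. The states $\Psi_1$ show that its closure contains $\Psi_*$. By (a), chaotic states are dense in it.

For (c), the ground state is constant during the first flight. During the second it is a multiple of the product of the free evolutions of $e^{ik_j\cos x_j}$, $j=1,2$. The absolute values of the Fourier coefficients of $e^{ik_j\cos x_j}-1$ sum to at most $e^{|k_j|}-1<1$. Free evolution preserves this sum, so neither factor vanishes. The wave function is thus bounded away from zero over a period, and remains so for small $\sigma$. ∎

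## VI. Measurement

In the mechanism proposed in [4], repeated measurements send neighbouring configurations into different branches of the wave function. The chaos of Theorem 1 needs no such branching. The wave function returns exactly after two kicks, so its energy stays bounded. The rotors never interact, so their entanglement is constant, and it can be arbitrarily small.

We may even take $k_2=0$. The second rotor is then a free spectator, and entanglement with it is enough. Part (c) shows in addition that the moving nodes studied in [8] are not necessary for Bohm chaos in two dimensions.

The result has limits. Antiresonance is essential to our proof, which does not cover two rotors at the value $\tau=1/2$ used in [4], or two rotors that are both free. We have no lower bound for the exponent or for the measure of the chaotic set. We prove that chaotic states are dense in an open set, but not that they form one.

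In conclusion, the absence of divergence observed by Malik and Dewdney holds for a single rotor at all parameters, but it does not extend to unmeasured systems in general. For two uncoupled rotors at antiresonance, an arbitrarily small change in the phase of the ground state produces exponentially unstable Bohm trajectories with positive probability.

## References

[1] D. Bohm, Phys. Rev. **85**, 166 and 180 (1952).

[2] K. Berndl, D. Dürr, S. Goldstein, G. Peruzzi and N. Zanghì, Commun. Math. Phys. **173**, 647 (1995); S. Teufel and R. Tumulka, Commun. Math. Phys. **258**, 349 (2005).

[3] U. Schwengelbeck and F. H. M. Faisal, Phys. Lett. A **199**, 281 (1995).

[4] Z. Malik and C. Dewdney, *Quantum Mechanics, Chaos and the Bohm Theory*, arXiv:quant-ph/9506026.

[5] S. Goldstein, *Absence of Chaos in Bohmian Dynamics*, arXiv:quant-ph/9901005.

[6] R. H. Parmenter and R. W. Valentine, Phys. Lett. A **201**, 1 (1995); H. Frisk, Phys. Lett. A **227**, 139 (1997); for a review, G. Contopoulos and A. C. Tzemos, arXiv:2009.05867.

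[7] A. C. Tzemos, G. Contopoulos and C. Efthymiopoulos, arXiv:1905.12619; A. C. Tzemos, G. Contopoulos and F. Zanias, arXiv:2509.10229.

[8] D. A. Wisniacki and E. R. Pujals, arXiv:quant-ph/0502108; C. Efthymiopoulos, C. Kalapotharakos and G. Contopoulos, arXiv:0903.2655.

[9] D. Dürr, S. Goldstein and N. Zanghì, J. Stat. Phys. **68**, 259 (1992); C. Dewdney and Z. Malik, Phys. Lett. A **220**, 183 (1996).

[10] F. H. M. Faisal and U. Schwengelbeck, Phys. Lett. A **207**, 31 (1995).

[11] P. Berger and D. Turaev, *On Herman's positive entropy conjecture*, Adv. Math. **349**, 1234 (2019); arXiv:1704.02473.

[12] R. S. Hamilton, *The inverse function theorem of Nash and Moser*, Bull. Amer. Math. Soc. **7**, 65 (1982).

[13] F. Liu, X. Liu, R. Ures and Y. Zhang, *Positive Liouville entropy near the round two-sphere*, arXiv:2612.10547.

[14] F. M. Izrailev and D. L. Shepelyanskii, Teor. Mat. Fiz. **43**, 417 (1980); I. Dana, E. Eisenberg and N. Shnerb, Phys. Rev. E **54**, 5948 (1996).

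[15] Ya. B. Pesin, Russian Math. Surveys **32**(4), 55 (1977).
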